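\documentclass[aps,prl,onecolumn,12pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathrm{h}}

\begin{document}

\title{How far can you trust one copy?\\ Optimal confidence for low-depth quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One copy of a low-depth quantum state is enough to estimate extensive observables. We determine how reliable such an estimate can be. For circuits of depth $d$ with arbitrary connectivity and local noise, $n=\Theta(2^d\epsilon^{-2}\log(1/\delta))$ qubits are necessary and sufficient to estimate the magnetization to precision $\epsilon$ with failure probability $\delta$. The lower bound holds for every measurement. Earlier exponential bounds had $4^d$ in place of $2^d$. Our upper bound covers sums of commuting Pauli strings of any length, and it extends to noncommuting local observables. It comes from a Shearer-type entropy inequality for quantum circuits, which we prove by analytic continuation. The same inequality gives the optimal dependence on depth for discriminating low-depth states and for classically locating their likely outputs.
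\end{abstract}

\maketitle

\section{Introduction}

Verifying a quantum device means extracting information from the states it prepares. Full tomography needs exponentially many copies \cite{HHJ,OW}. Far fewer suffice for local information, through overlapping tomography \cite{CW}, classical shadows \cite{HKP}, or transportation-cost inequalities \cite{RF}. These methods assume identical and independent copies, which a drifting device may not supply.

Yu \cite{Yu} observed that for states of constant circuit depth, averaging over qubits can replace averaging over copies. His theorem estimates a sum of compatible Pauli strings of constant length and constant degree from one copy. It uses Chebyshev's inequality, so for the magnetization $\frac1n\sum_iZ_i$ the failure probability is $O(1/(n\epsilon^2))$, with a constant that depends on the depth.

Stronger concentration bounds are known. At depth $d$, the magnetization has variance $O(4^d/n)$ \cite{DMRF}. Anshu and Metger proved tails of the form $\exp(-\Omega(n\epsilon^2/4^d))$ \cite{AM}. Janson's inequality \cite{Janson} gives the same exponent, and the factor $4^d$ persists in recent classical simulations of shallow circuits \cite{BGL,CGNRT}. Related tail bounds hold for local Hamiltonians in product states and after short evolutions \cite{Kuwahara,Anshu,WA}. We know of no earlier Gaussian tail bound for general depth-$d$ circuits with a better dependence than $4^d$.

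What is the best confidence that one copy can provide?

Two examples frame the question. A circuit of depth $d$ can prepare a product of GHZ states on blocks of $2^d$ qubits, and this state carries only $n/2^d$ independent samples. On the other hand, an output qubit can depend on $2^d$ inputs, each of which reaches $2^d$ outputs. It can therefore be correlated with about $4^d$ other qubits, which suggests $n/4^d$ samples.

For classical circuits the first count is correct. This is the read-$k$ tail bound of Gavinsky, Lovett, Saks and Srinivasan \cite{GLSS}, which follows from Shearer's lemma or Finner's inequality \cite{Finner}. Those arguments condition on the values of the inputs. They do not transfer directly to a pure quantum state, relative to which every other state has infinite relative entropy. Renou et al.\ proved Finner's inequality for quantum networks with bipartite sources and asked about multipartite sources \cite{Renou}. We show that the count $n/2^d$ is correct for all quantum circuits, up to a universal constant.

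We say that $\rho$ has \emph{depth} $d\ge1$ if it is obtained from a product state of any number of qubits by applying $d$ layers of channels and keeping $n$ qubits. Each layer is a tensor product of one- and two-qubit channels. No geometry is assumed, and the circuit is unknown to the observer.

Let $O=\sum_{a=1}^m w_aP_a$, where the $w_a$ are real and $P_a$ is a Pauli string with nonempty support $s_a$. Call positive numbers $\eta_a$ a \emph{packing} if $\sum_{a:\,i\in s_a}\eta_a\le1$ for every qubit $i$, and define
\begin{align*}
V(O)=\inf_{\text{packings }\eta}\ \sum_a \frac{w_a^2}{\eta_a}.
\end{align*}
If every qubit lies in at most $g$ supports, the choice $\eta_a=1/g$ gives $V(O)\le g\sum_aw_a^2$. In particular, $V(\frac1n\sum_iZ_i)=1/n$. If $\sum_a|w_a|=1$, as in \cite{Yu}, the choice $\eta_a\propto|w_a|$ gives $V(O)\le\max_i\sum_{a:\,i\in s_a}|w_a|$.

\begin{theorem}\label{thm:main}
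(a) Let $\rho$ have depth $d$, and let the strings $P_a$ commute. Measure them on one copy of $\rho$, obtaining $x_a\in\{\pm1\}$, and put $Y=\sum_aw_ax_a$. For every $\epsilon>0$,
\begin{align*}
\Pr\big(|Y-\tr(O\rho)|\ge\epsilon\big)\le2\exp\Big(-\frac{\epsilon^2}{52\cdot2^d\,V(O)}\Big).
\end{align*}
(b) Let $O=\frac1n\sum_iZ_i$ and $0<\epsilon<1$. For every measurement on one copy and every estimator $Y$, some pure state $\rho$ of depth $d$ satisfies
\begin{align*}
\Pr\big(|Y-\tr(O\rho)|\ge\epsilon\big)\ge\tfrac14(1-\epsilon^2)^{\lceil n/2^d\rceil}.
\end{align*}
\end{theorem}

For $\epsilon\le1/2$ and $\delta\le1/8$, the two parts show that
\begin{align*}
n=\Theta\big(2^d\epsilon^{-2}\ln(1/\delta)\big)
\end{align*}
qubits are necessary and sufficient to estimate the magnetization with failure probability $\delta$. The largest admissible depth is thus $\log_2(n\epsilon^2/\ln(1/\delta))$, up to an additive constant. The earlier exponential bounds reach half of this depth.

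Part (a) also removes the restriction on length. For example, the average of $\sqrt n$ disjoint strings of length $\sqrt n$ is estimated with failure probability at most $2\exp(-\epsilon^2\sqrt n/(52\cdot2^d))$. Here the light cones of every two terms may intersect already at depth one, so a dependency graph gives nothing.

We first prove (b), which is a standard two-point argument. Divide the qubits into $\lceil n/2^d\rceil$ blocks of size at most $2^d$. Let $\ket{\psi_\pm}$ be the state in which every block is
\begin{align*}
\sqrt{\tfrac{1\pm\epsilon}2}\,\ket{0\cdots0}+\sqrt{\tfrac{1\mp\epsilon}2}\,\ket{1\cdots1}.
\end{align*}
Binary trees of gates prepare both states in depth $d$. Their magnetizations are $\pm\epsilon$, and their squared overlap is $c=(1-\epsilon^2)^{\lceil n/2^d\rceil}$. Whenever the error is less than $\epsilon$, the sign of $Y$ identifies the state. By the Helstrom bound \cite{Helstrom}, the average failure probability is at least $(1-\sqrt{1-c})/2\ge c/4$. This proves (b).

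The proof of (a) uses only one property of the circuit. Let $\ket\psi$ be a unit vector in a finite-dimensional space, and let $X_1,\dots,X_m$ be Hermitian operators. We call positive rates $\omega_1,\dots,\omega_m$ \emph{admissible} if there are commuting orthogonal projectors $\pi_j$ and sets $K_j\subseteq\{1,\dots,m\}$ such that
\begin{align}\label{eq:adm}
\prod_j\pi_j=\ket\psi\bra\psi,\qquad [\pi_j,X_a]=0\ \text{ for }a\notin K_j,\qquad \sum_{a\in K_j}\omega_a\le1.
\end{align}

Suppose that $\ket\psi=U\ket{0\cdots0}$ for a unitary circuit $U$ of depth $d$, and that $X_a$ acts on $s_a$. Take $\pi_j=U\ket0\bra0_jU^\dagger$, which acts on at most $2^d$ qubits. Let $K_j$ consist of those $a$ for which $s_a$ contains one of these qubits. Then
\begin{align}\label{eq:rates}
\omega_a=2^{-d}\eta_a\quad\text{is admissible for every packing }\eta.
\end{align}

The same holds with noise. Purify each input qubit with its own reference system, and dilate each channel with a fresh ancilla that is never touched again. Then $\rho$ is a marginal of $\ket\psi=U\bigotimes_j\ket{\phi_j}$, where $j$ runs over the purified inputs and the ancillas. Each projector $\pi_j=U\ket{\phi_j}\bra{\phi_j}U^\dagger$ acts on at most $2^d$ circuit qubits, together with systems that no $X_a$ touches. Hence \eqref{eq:rates} holds for this purification of $\rho$.

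For probability distributions, write
\begin{align*}
D(\mu\|p)=\sum_x\mu(x)\ln\frac{\mu(x)}{p(x)},\qquad
\h^2(\mu,p)=\sum_x\Big(\sqrt{\mu(x)}-\sqrt{p(x)}\Big)^2,
\end{align*}
and let $\mu_a$ denote the marginal of $\mu$ on coordinate $a$. Our main tool is the following substitute for Shearer's lemma.

\begin{theorem}\label{thm:shearer}
Let $X_1,\dots,X_m$ commute, let $p$ be their joint distribution in $\ket\psi$, and let the rates $\omega_a$ be admissible. Then every distribution $\mu$ on the outcomes satisfies
\begin{align*}
\sum_a\omega_a\,\h^2(\mu_a,p_a)\le13\,D(\mu\|p).
\end{align*}
\end{theorem}

Theorem~\ref{thm:main}(a) follows quickly. Let $\mathcal E$ be the event $Y\ge\tr(O\rho)+\epsilon$, and assume $p(\mathcal E)>0$. Let $\mu$ be $p$ conditioned on $\mathcal E$, so that $D(\mu\|p)=\ln(1/p(\mathcal E))$. By Cauchy--Schwarz, $|\E_\mu x_a-\E_px_a|\le\norm{\mu_a-p_a}_1\le2\h(\mu_a,p_a)$. With the rates \eqref{eq:rates}, we obtain
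\begin{align*}
\epsilon\le2\sum_a|w_a|\,\h(\mu_a,p_a)
\le2\Big(2^d\sum_a\frac{w_a^2}{\eta_a}\Big)^{1/2}\Big(13\ln\frac1{p(\mathcal E)}\Big)^{1/2}.
\end{align*}
Taking the infimum over packings bounds the upper tail. Replacing $O$ by $-O$ bounds the lower tail.

We now prove Theorem~\ref{thm:shearer}. As in \cite{KAAV,AM}, we bound the matrix element of $\ket\psi\bra\psi$ between two well-separated events. Those works approximate this projector by a local operator. We instead multiply a random subset of the $\pi_j$ and continue analytically in the sampling rate. Continuation of this kind is familiar from population recovery \cite{PSW}.

For $B\subseteq\{1,\dots,m\}$, define
\begin{align*}
\Pi_B=\prod_{j:\,K_j\cap B=\emptyset}\pi_j .
\end{align*}
This projector commutes with $X_a$ for every $a\in B$, and $\Pi_\emptyset=\ket\psi\bra\psi$. For $z\ge0$, let $B_z$ contain each $a$ independently with probability $r_a=1-e^{-z\omega_a}$. The next lemma does not require the $X_a$ to commute.

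\begin{lemma}\label{lem:cont}
Assume \eqref{eq:adm}. Let $u,v$ be unit vectors and let $\Lambda$ be real. If $\E|\bra u\Pi_{B_z}\ket v|\le e^{-\Lambda z}$ for all $z\in[0,\ln2]$, then
\begin{align*}
|\langle u|\psi\rangle|^2\,|\langle v|\psi\rangle|^2\le2^{-2\Lambda/9}.
\end{align*}
\end{lemma}

\begin{proof}
We may assume $\Lambda>0$. For complex $z$, give the set $B$ the weight $W_z(B)=\prod_{a\in B}r_a\prod_{a\notin B}(1-r_a)$. These weights sum to one. The operator
\begin{align*}
\mathcal P(z)=\sum_BW_z(B)\,\Pi_B
\end{align*}
is entire in $z$. It equals $\E\,\Pi_{B_z}$ for $z\ge0$, and $\mathcal P(0)=\ket\psi\bra\psi$. We claim that
\begin{align}\label{eq:disc}
\norm{\mathcal P(z)}\le1\qquad\text{for }|z|\le\ln2.
\end{align}

The joint eigenspaces of the $\pi_j$ are orthogonal and span the whole space. Fix one of them, and let $\mathcal K$ be the family of sets $K_j$ for which $\pi_j=0$ on it. On this eigenspace, $\Pi_B$ equals $1$ if $B$ meets every member of $\mathcal K$, and equals $0$ otherwise. The eigenvalue of $\mathcal P(z)$ is therefore the total weight $q(\mathcal K)$ of the sets $B$ that meet every member of $\mathcal K$.

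We show $|q(\mathcal K)|\le1$ for every family whose members each have total rate at most one. The proof is by induction on the number of indices, and it exposes one member at a time, as in the switching lemma \cite{Hastad}. If $\mathcal K$ is empty, then $q=1$. If $\emptyset\in\mathcal K$, then $q=0$. Otherwise choose $K=\{a_1,\dots,a_l\}\in\mathcal K$ and split according to the first $a_i$ that lies in $B$:
\begin{align*}
q(\mathcal K)=\sum_{i=1}^l r_{a_i}\prod_{k<i}(1-r_{a_k})\;q(\mathcal K_i).
\end{align*}
Here $\mathcal K_i$ is a family on the indices other than $a_1,\dots,a_i$. It is obtained by dropping the members that contain $a_i$ and deleting $a_1,\dots,a_{i-1}$ from the rest. By induction, $|q(\mathcal K_i)|\le1$. Since $|r_a|\le e^{|z|\omega_a}-1$ and $|1-r_a|\le e^{|z|\omega_a}$, the resulting bound telescopes:
\begin{align*}
|q(\mathcal K)|\le\sum_{i=1}^l\big(e^{|z|\omega_{a_i}}-1\big)\prod_{k<i}e^{|z|\omega_{a_k}}
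=e^{|z|\sum_{a\in K}\omega_a}-1\le1.
\end{align*}
This proves \eqref{eq:disc}.

Now put $f(\zeta)=\bra u\mathcal P(\zeta\ln2)\ket v$. We have $|f|\le1$ on the closed unit disc, and $|f|\le2^{-\Lambda/3}$ on the segment $[1/3,1]$. The two-constants theorem \cite{Ransford}, which is the maximum principle for $\ln|f|$, gives
\begin{align*}
|f(0)|\le2^{-\alpha\Lambda/3},
\end{align*}
where $\alpha$ is the harmonic measure of the segment, seen from $0$, in the disc slit along it.

To compute $\alpha$, use the conformal map $\zeta\mapsto\sqrt{(1-3\zeta)/(3-\zeta)}$. It takes the slit disc to the right half-disc, the slit to the diameter, and $0$ to $1/\sqrt3$. In the half-disc, the harmonic measure of the diameter is $2\theta/\pi-1$, where $\theta$ is the angle that the diameter subtends. At $1/\sqrt3$ we have $\theta=2\pi/3$, so $\alpha=1/3$. Since $f(0)=\langle u|\psi\rangle\langle\psi|v\rangle$, the lemma follows.
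\end{proof}

To check the hypothesis of the lemma, let each index $a$ ring at the times of an independent Poisson process of rate $\omega_a$. We realize $B_z$ as the set of indices that ring during $[0,z]$. Let $J_a$ be a positive definite function of $X_a$. If the rings are $a_1,\dots,a_l$ in order of time, set
\begin{align*}
G_+=J_{a_l}\cdots J_{a_1},\qquad G_-=J_{a_l}^{-1}\cdots J_{a_1}^{-1}.
\end{align*}
Both operators commute with $\Pi_{B_z}$, and $G_+^\dagger G_-=I$. Thus $\bra u\Pi_{B_z}\ket v=\bra{G_+u}\Pi_{B_z}\ket{G_-v}$, and Cauchy--Schwarz gives
\begin{align}\label{eq:cs}
\E|\bra u\Pi_{B_z}\ket v|\le\big(\bra uM_+\ket u\,\bra vM_-\ket v\big)^{1/2},\qquad M_\pm(z)=\E\,G_\pm^\dagger G_\pm .
\end{align}
When the $X_a$ commute, the generating function of the Poisson distribution gives
\begin{align}\label{eq:poisson}
M_\pm(z)=\exp\Big(z\sum_a\omega_a\big(J_a^{\pm2}-I\big)\Big).
\end{align}

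\begin{proof}[Proof of Theorem~\ref{thm:shearer}]
Let $\Omega$ be the support of $p$. We may assume that $\mu$ is supported in $\Omega$, since otherwise $D(\mu\|p)=\infty$. Consider $\ket\Psi=\ket\psi^{\otimes N}$, with a copy of each $X_a$ on every factor. The same rates remain admissible. These copies are only a device of the proof.

Choose empirical distributions $\mu^N,p^N$ of $N$ points of $\Omega$ with $\mu^N\to\mu$ and $p^N\to p$. Let $u$ be the normalized projection of $\ket\Psi$ onto the outcome sequences with empirical distribution $\mu^N$. Define $v$ in the same way from $p^N$. The method of types \cite[Theorem~11.1.4]{CT} gives
\begin{align}\label{eq:types}
|\langle u|\Psi\rangle|^2|\langle v|\Psi\rangle|^2\ge(N+1)^{-2|\Omega|}\,e^{-ND(\mu^N\|p)-ND(p^N\|p)}.
\end{align}

Fix positive functions $f_a$, and use $J_a=\sqrt{f_a(X_a)}$ on every factor. By \eqref{eq:poisson}, $u$ is an eigenvector of $M_+$ and $v$ is an eigenvector of $M_-$. The right side of \eqref{eq:cs} equals $e^{-zN\Delta_N/2}$, where
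\begin{align*}
\Delta_N=\sum_a\omega_a\big(2-\E_{\mu^N_a}[f_a]-\E_{p^N_a}[1/f_a]\big).
\end{align*}
By Lemma~\ref{lem:cont}, the left side of \eqref{eq:types} is at most $2^{-N\Delta_N/9}$. Take logarithms, divide by $N$, and let $N\to\infty$. This yields
\begin{align*}
\sum_a\omega_a\big(2-\E_{\mu_a}[f_a]-\E_{p_a}[1/f_a]\big)\le\frac9{\ln2}\,D(\mu\|p).
\end{align*}
For each outcome $x$, we have $\inf_{y>0}\big(\mu_a(x)y+p_a(x)/y\big)=2\sqrt{\mu_a(x)p_a(x)}$. The supremum of the left side over the $f_a$ is therefore $\sum_a\omega_a\h^2(\mu_a,p_a)$. Finally, $9/\ln2<13$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Incompatible observables can be estimated from the same copy by using the random Pauli measurements of \cite{HKP}.

\begin{corollary}\label{cor:many}
Let $\rho$ have depth $d$. Let $O_1,\dots,O_M$ be sums of Pauli strings of length at most $r$, not necessarily commuting, with $V(O_k)\le V$. Measure each qubit of one copy in an independent uniformly random Pauli basis. The outcomes give estimates of all $\tr(O_k\rho)$ within $\epsilon$, except with probability at most
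\begin{align*}
2M\exp\Big(-\frac{\epsilon^2}{52\cdot9^r\,2^dV}\Big).
\end{align*}
\end{corollary}

\begin{proof}
Model the choice of basis by attaching to each qubit a qutrit in uniform superposition. Fix $O_k=\sum_aw_aP_a$. Let $X_a$ be the product over $i\in s_a$ of the operators $\ket b\bra b\otimes\sigma_b$ on qubit $i$ and its qutrit, where $\sigma_b$ is the letter of $P_a$ at $i$. The $X_a$ commute, take values in $\{0,\pm1\}$, and have means $3^{-|s_a|}\tr(P_a\rho)$. The projector onto the state of qutrit $i$ commutes with $X_a$ unless $i\in s_a$, so \eqref{eq:rates} still holds. Repeat the proof of Theorem~\ref{thm:main}(a) with coefficients $3^{|s_a|}w_a$, and take a union bound over $k$.
\end{proof}

For constant $r$ and $V=O(1/n)$, one copy thus serves $\exp(\Omega(n\epsilon^2/2^d))$ observables at once.

Theorem~\ref{thm:shearer} also governs state discrimination. Write $F(\rho,\sigma)=\norm{\sqrt\rho\sqrt\sigma}_1$.

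\begin{corollary}\label{cor:fid}
Let $\rho$ and $\sigma$ have depth $d$, and let $s_1,\dots,s_m$ be disjoint sets of qubits of any sizes. Then
\begin{align*}
F(\rho,\sigma)\le\exp\Big(-\frac1{26\cdot2^d}\sum_a\big(1-F(\rho_{s_a},\sigma_{s_a})\big)\Big).
\end{align*}
In particular, if their magnetizations differ by at least $\epsilon$, then $\frac12\norm{\rho-\sigma}_1\ge1-e^{-n\epsilon^2/(208\cdot2^d)}$.
\end{corollary}

\begin{proof}
Put $F_a=F(\rho_{s_a},\sigma_{s_a})$. By the Fuchs--Caves theorem \cite{FC}, some projective measurement on $s_a$ has outcome distributions $p_a,q_a$ with $\h^2(p_a,q_a)=2(1-F_a)$. Perform all these measurements, and let $p,q$ be the joint distributions for $\rho,\sigma$. Monotonicity of the fidelity gives $F(\rho,\sigma)\le b:=\sum_x\sqrt{p(x)q(x)}$, and we may assume $b>0$.

The distribution $\mu=\sqrt{pq}/b$ satisfies $D(\mu\|p)+D(\mu\|q)=-2\ln b$. Apply Theorem~\ref{thm:shearer} to both states with $\omega_a=2^{-d}$. By the triangle inequality for $\h$,
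\begin{align*}
2^{-d}\sum_a2(1-F_a)\le2\cdot2^{-d}\sum_a\big(\h^2(\mu_a,p_a)+\h^2(\mu_a,q_a)\big)\le-52\ln b .
\end{align*}
This is the first claim. For the second, take single qubits and use $1-F\le\frac12\norm{\rho-\sigma}_1\le\sqrt{1-F^2}$. The upper bound gives $1-F_i\ge\frac18(\tr Z(\rho_i-\sigma_i))^2$, so $\sum_i(1-F_i)\ge n\epsilon^2/8$. The lower bound then gives the claim.
\end{proof}

The corresponding bound in \cite{Yu} is $1-O(1/(n\epsilon^2))$ at constant depth. The states $\ket{\psi_\pm}$ show that our exponent is optimal up to a constant factor.

One may also measure a noncommuting sum directly, as in an energy measurement. Its spectral distribution has the same dependence on depth.

\begin{theorem}\label{thm:energy}
Let $\rho$ have depth $d$, and let $O=\sum_aw_aX_a$, where $w_a>0$ and $X_a$ is a Hermitian operator on $s_a\ne\emptyset$ with $\norm{X_a}\le1$. Put
\begin{align*}
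L=\sum_aw_a,\qquad \Gamma=\max_a\sum_{b:\,s_b\cap s_a\ne\emptyset}w_b .
\end{align*}
For every $t>0$, the outcome $Y$ of a projective measurement of $O$ satisfies
\begin{align*}
\Pr\big(|Y-\tr(O\rho)|\ge t\big)\le2\exp\Big(-\frac{t^2}{130\cdot2^d\,\Gamma L}\Big).
\end{align*}
\end{theorem}

\begin{proof}
Let $\kappa=2^d\Gamma$. The numbers $w_a/\Gamma$ form a packing, so the rates $\omega_a=w_a/\kappa$ are admissible for the purification $\ket\psi$ of $\rho$.

We need a standard commutator estimate (compare \cite{AKL}). Let $A$ act on $s_a$, and expand the $l$-fold commutator of $O$ with $A$. The term chosen at step $k$ must meet one of the $k$ supports already present, so the possible choices have total weight at most $k\Gamma$. The commutator therefore has norm at most $l!\,(2\Gamma)^l\norm A$. Summing the series gives
\begin{align}\label{eq:conj}
\norm{e^{\lambda O}Ae^{-\lambda O}}\le\tfrac32\norm A\qquad\text{for }|\lambda|\le1/(6\Gamma).
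\end{align}

Take $J_a=e^{-\beta X_a}$ in \eqref{eq:cs}, with $0<\beta\le1/5$. Write $A_a=J_a-I$ and $R_a=A_a+\beta X_a$. Then $\norm{A_a}\le1.2\beta$ and $\norm{R_a}\le0.55\beta^2$. The earliest ring supplies the outermost factors of $G_+^\dagger G_+$. Hence $M_+(0)=I$ and
\begin{align*}
M_+'&=\sum_a\omega_a(J_aM_+J_a-M_+)\\
&=-\frac\beta\kappa(OM_++M_+O)+\sum_a\omega_a(R_aM_++M_+R_a+A_aM_+A_a).
\end{align*}
Set $\lambda=z\beta/\kappa$, which is at most $1/(6\Gamma)$ for $z\le\ln2$. Let $Q(z)=e^{\lambda O}M_+(z)e^{\lambda O}$, and write $\widetilde A=e^{\lambda O}Ae^{-\lambda O}$. The first term of $M_+'$ cancels in $Q'$, leaving
\begin{align*}
Q'=\sum_a\omega_a\big(\widetilde R_aQ+Q\widetilde R_a^\dagger+\widetilde A_aQ\widetilde A_a^\dagger\big).
\end{align*}
By \eqref{eq:conj}, $\norm{Q'}\le(1.65+3.24)\beta^2(L/\kappa)\norm Q$. Gr\"onwall's inequality gives $\norm{Q(z)}\le e^{5z\beta^2L/\kappa}$. The same argument applies to $M_-$ with every $X_a$ replaced by $-X_a$. Thus
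\begin{align}\label{eq:Mbound}
M_\pm(z)\le e^{5z\beta^2L/\kappa}\,e^{\mp2z\beta O/\kappa}\qquad(0\le z\le\ln2).
\end{align}

Suppose that the events $Y\ge y+t$ and $Y\le y$ both have positive probability. Then $t\le2L$, so we may take $\beta=t/(10L)$. Let $u$ and $v$ be the normalized projections of $\ket\psi$ onto these two events. By \eqref{eq:cs} and \eqref{eq:Mbound}, Lemma~\ref{lem:cont} applies with $\Lambda=(\beta t-5\beta^2L)/\kappa=t^2/(20\kappa L)$. Therefore
\begin{align}\label{eq:two}
\Pr(Y\ge y+t)\Pr(Y\le y)\le2^{-t^2/(90\kappa L)}.
\end{align}
This inequality is trivial if either event has probability zero.

Finally, let $\bar y=\tr(O\rho)$ and $0<\gamma<t$. Apply \eqref{eq:two} to the sum of $N$ copies of $O$ in the state $\rho^{\otimes N}$, with thresholds $N(\bar y+t)$ and $N(\bar y+\gamma)$. This replaces $L$ by $NL$ and leaves $\kappa$ unchanged. The first probability is at least $\Pr(Y\ge\bar y+t)^N$, and the second tends to one by the law of large numbers. Take $N$th roots, let $N\to\infty$, and then let $\gamma\to0$. We obtain $\Pr(Y\ge\bar y+t)\le2^{-t^2/(90\kappa L)}$. Since $90/\ln2<130$, the upper tail is proved. Replacing $O$ by $-O$ proves the lower tail.
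\end{proof}

For the magnetization, $\Gamma L=1/n$. Theorem~\ref{thm:main}(b) therefore shows that the factor $2^d$ is necessary here too.

We close with a consequence for classical prediction. Yu \cite{Yu} noted that a single output bit of a constant-depth circuit can be predicted classically from its light cone. Our inequality shows how well these separate predictions locate an entire likely output.

\begin{corollary}\label{cor:peak}
Suppose that a state of depth $d$, measured in the computational basis, gives the string $x$ with probability $\delta>0$. Then the expected Hamming distance between the outcome and $x$ is at most $13\cdot2^d\ln(1/\delta)$. Consequently, $x$ differs in at most $26\cdot2^d\ln(1/\delta)$ positions from the string formed by the most likely value of each bit.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:shearer} with $X_i=Z_i$, $\omega_i=2^{-d}$, and $\mu$ the point mass at $x$. Then $D(\mu\|p)=\ln(1/\delta)$, and
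\begin{align*}
\h^2(\mu_i,p_i)=2-2\sqrt{p_i(x_i)}\ge1-p_i(x_i).
\end{align*}
Summing over $i$ gives the first claim. Every position at which the two strings differ has $1-p_i(x_i)\ge1/2$, which gives the second.
\end{proof}

Given the circuit, the string of most likely bits can be computed from the light cones in $n\,2^{O(2^d)}$ arithmetic operations. The algorithms of \cite{BGL,CGNRT} start from the bound $O(4^d\ln(1/\delta))$ on the expected distance. Products of balanced GHZ blocks show that $2^d\ln(1/\delta)$ is the correct order.

\bigskip\noindent{\it Discussion:} For estimating the magnetization, the worst state of depth $d$ is worth $n/2^d$ independent samples, up to a universal constant. Although each qubit may be correlated with about $4^d$ others, no circuit is substantially worse than a collection of GHZ blocks. Independent runs of a drifting device together form one larger state of the same depth. Our bounds therefore also apply to averages over runs that are not identically distributed.

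The proofs use only condition \eqref{eq:adm}. They apply equally to any state that is uniquely specified by commuting projectors of bounded weight, however many of those projectors act on each qubit. Theorem~\ref{thm:shearer} also covers quantum networks with multipartite sources of any finite dimension, with $\pi_j$ the projector onto the purified state of source $j$. In that setting it gives a Hellinger form of the inequality asked for in \cite{Renou}, though not Finner's inequality itself.

We have not optimized the constants. For the magnetization, Theorem~\ref{thm:main}(a) is numerically stronger than the bound $2\exp(-n\epsilon^2/(2\cdot4^d))$ from Janson's inequality once $d\ge5$. The matching lower bound is for the magnetization, and we do not claim that $V(O)$ is the optimal parameter for every observable. Finding the best constant, and treating continuous-time dynamics with approximate light cones, are natural next questions.

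\end{document}
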